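\documentclass[prd,aps,floats,onecolumn]{revtex4}

\usepackage{amssymb}
\usepackage{amsmath}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\eb}{\bar{\epsilon}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\grad}{\mathrm{grad}\,}
\newcommand{\Hess}{\mathrm{Hess}\,}
\begin{document}

\title{The duality between expanding and contracting Friedmann cosmologies\\
  beyond constant equation of state and beyond linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
  For a 4--dimensional Friedmann-Robertson-Walker universe with any
  spatial curvature, any number of scalar fields and any time-dependent
  equation of state, we show that the linear perturbations $a\Phi$ and
  $a\,\delta\phi$ are unchanged when $1/a$ is replaced by another
  solution of a linear differential equation.  A flat accelerating
  universe with $\epsilon=3(1+w)/2$ is thereby paired with a contracting
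  one with $\widehat{\epsilon}=\epsilon/\eb^{2}$, where $\eb$ is an
  average of $\epsilon$ over the past.  For one field, we prove that this
  partner is unique and determine when it is stable.  We then show that
  the second-order scalar perturbations and the tree-level bispectrum are
  exactly linear in $1/a$ across the family of dual models, and that no
  redefinition built from derivatives and inverse Laplacians makes them
  invariant.  The one-field linear duality extends to $d$ spacetime
  dimensions.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

Rapid expansion and slow contraction both carry comoving scales outside
the Hubble horizon, and both can give the Newtonian potential $\Phi$ a
nearly scale-invariant spectrum \cite{KST}.  Boyle, Steinhardt and Turok
(BST) traced this agreement to an exact duality \cite{BST}.  In a flat
Friedmann-Robertson-Walker (FRW) universe with one scalar field and
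constant $\epsilon=3(1+w)/2$, the variable $u=a\Phi/\phi_0'$ is invariant
under $\epsilon\to1/\epsilon$ at all wavelengths.  They ended with three
questions: what becomes of the duality when $\epsilon$ varies, when the
model is more complicated, and when the perturbations are nonlinear?

Later work has concentrated on the first question.  (BST announced a
companion paper on it, which to our knowledge has not appeared.)  Lidsey
\cite{Lidsey} showed that exchanging $a(\phi)$ with $H(\phi)$ inverts
$\epsilon$ for an arbitrary potential, and this map was developed in
\cite{Kinney,Geshnizjani}.  It matches the spectral indices when
$\epsilon$ varies slowly, but it does not match the perturbations exactly.
Lidsey also noticed that $1/a$ obeys a linear equation, whose second
solution gives another background with the same $\phi_0(\tau)$.  He
applied this to power laws and did not study its effect on perturbations.
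Separately, it is known from open inflation that the equation for $u$ can
be written in terms of $\phi_0(\tau)$ alone \cite{Garriga}.  Together,
these two facts imply an exact linear duality for one field.  We have not
seen them combined, and they are our starting point.

In this paper we address all three questions.  First, we show that the
\emph{whole} linear scalar sector, including its quantization, is
independent of which solution of the linear equation is chosen for $1/a$.
This holds for any number of fields, any field-space metric, any turning
of the trajectory and any spatial curvature.  Second, we show that the
exact replacement for $\epsilon\to1/\epsilon$ is
$\epsilon\to\epsilon/\eb^{2}$, with $\eb$ a weighted average of $\epsilon$
over the past.  For one field, we prove that there is no other contracting
partner, within a natural class, and we find the exact condition for it to
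be stable.  Third, for one field in a flat universe, we find that the
second-order scalar perturbations are \emph{linear} in $1/a$.  The
tree-level bispectra of any two independent dual models therefore fix
those of all the others.  We also prove that this transformation law
cannot be improved to an invariance.

These results concern a single phase of expansion or contraction.  We make
no assumption about a bounce.

The paper is arranged as follows.  Section \ref{background} constructs the
family of dual backgrounds, and section \ref{scalars} shows that they
share their linear scalar perturbations.  Section \ref{dual} identifies
the contracting dual of inflation and treats its stability and uniqueness.
Section \ref{modes} discusses the dominant and subdominant modes.
Sections \ref{second} and \ref{tensors} treat second-order and tensor
perturbations.  Section \ref{other} compares the duality with others, and
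section \ref{discuss} interprets it and lists what remains open.  An
appendix deals with $d$ dimensions.

\section{Background model}
\label{background}

Consider the metric
\begin{equation}
  \dd s^{2}=a(\tau)^{2}\left[-\dd\tau^{2}+\gamma_{ij}\dd x^{i}\dd x^{j}\right],
\end{equation}
where $\gamma_{ij}$ has constant curvature $K$.  The matter consists of
scalar fields with Lagrangian
$-\frac12G_{IJ}(\phi)\,\partial\phi^{I}\partial\phi^{J}-V(\phi)$, where
$G_{IJ}$ is positive definite and all functions are smooth.  We set
$8\pi G=1$.  A prime denotes $\dd/\dd\tau$, a dot denotes the inner product
$G_{IJ}$, and $D$ is the covariant $\tau$-derivative along the unperturbed
trajectory $\phi_0(\tau)$.  We assume that $\phi_0'\neq0$ and that the
trajectory is an embedded curve.  For one field, this just means that
$\phi_0'$ keeps its sign.  With
\begin{equation}
  \cH\equiv a'/a,\qquad \Omega\equiv\tfrac12\,\phi_0'\cdot\phi_0',
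\end{equation}
the background equations are
\begin{subequations}
  \label{bg}
  \begin{align}
    3(\cH^{2}+K)&=\Omega+a^{2}V, \label{bg1}\\
    \cH^{2}-\cH'+K&=\Omega, \label{bg2}\\
    D\phi_0'+2\cH\phi_0'+a^{2}\grad V&=0. \label{bg3}
  \end{align}
\end{subequations}
As in \cite{Lidsey}, equation (\ref{bg2}) is linear in $b\equiv1/a$:
\begin{equation}
  \label{b_eq}
  b''=(\Omega-K)\,b.
\end{equation}

The perturbations also depend on the second derivatives of $V$, which we
collect in the symmetric matrix
\begin{equation}
  \mu\equiv a^{2}\Hess V-a''/a .
\end{equation}
Applying $D$ to (\ref{bg3}) and eliminating $\grad V$ gives
$D^{2}\phi_0'+(2\cH'-4\cH^{2})\phi_0'+a^{2}(\Hess V)\phi_0'=0$.  Using
$a''/a=\cH'+\cH^{2}$ and (\ref{bg2}), this becomes
\begin{equation}
  \label{mu_constraint}
  \mu\,\phi_0'=-D^{2}\phi_0'+3(\Omega-K)\,\phi_0',
\end{equation}
which does not contain the scale factor.  Along the trajectory, the
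potential and its first two derivatives are therefore
\begin{subequations}
  \label{jet}
  \begin{align}
    V&=3b'^{2}+(3K-\Omega)\,b^{2}, \label{jet0}\\
    \grad V&=2bb'\phi_0'-b^{2}D\phi_0', \label{jet1}\\
    \Hess V&=2b'^{2}+(\mu+K-\Omega)\,b^{2}. \label{jet2}
  \end{align}
\end{subequations}

Now keep $K$, $G_{IJ}$, $\phi_0(\tau)$ and $\mu(\tau)$ fixed, and let $b$
be \emph{any} positive solution of (\ref{b_eq}).  We claim that there is
still a potential obeying (\ref{jet}).  Two conditions must be checked.  By
(\ref{b_eq}), the $\tau$-derivative of the right side of (\ref{jet0}) is
\begin{equation}
  4\Omega\,bb'-\Omega'b^{2},
\end{equation}
which is the inner product of $\phi_0'$ with (\ref{jet1}).  The covariant
derivative of the right side of (\ref{jet1}) is
\begin{equation}
  2\left[b'^{2}+(\Omega-K)b^{2}\right]\phi_0'-b^{2}D^{2}\phi_0',
\end{equation}
which, by (\ref{mu_constraint}), is the matrix (\ref{jet2}) acting on
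$\phi_0'$.

To build the potential, write each point near the trajectory as
$\exp_{\phi_0(\tau)}(n)$, with $n$ normal to $\phi_0'$.  Define its
potential to be $V+n\cdot\grad V+\frac12\,n\cdot(\Hess V)n$, with the three
coefficients given by (\ref{jet}).  The curves $s\mapsto\exp(sn)$ are
geodesics, so this function has the prescribed value, normal gradient and
normal-normal Hessian.  The two conditions just checked supply all
components with a tangential index.  Equations (\ref{jet0}), (\ref{b_eq})
and (\ref{jet1}) then say that $a=1/b$ and $\phi_0$ solve (\ref{bg}).

We call two models \emph{dual} if they have the same $K$, $G_{IJ}$,
$\phi_0(\tau)$ and $\mu(\tau)$.  Each model thus belongs to a family of
duals,
\begin{equation}
  \label{family}
  \widehat{b}=b\left(\alpha+\beta\!\int\! a^{2}\dd\tau\right),
\end{equation}
defined wherever $\widehat b>0$.  For one field, $\mu$ is fixed by
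(\ref{mu_constraint}) and the dual potential is fixed by (\ref{jet0}).  For
several fields, its terms of third and higher order in $n$ are free.

\section{Scalar perturbations}
\label{scalars}

Scalar fields have no anisotropic stress at linear order, so in Newtonian
gauge
\begin{equation}
  \dd s^{2}/a^{2}=-(1+2\Phi)\dd\tau^{2}+(1-2\Phi)\gamma_{ij}\dd x^{i}\dd x^{j},
  \qquad \phi=\phi_0+\delta\phi .
\end{equation}
Expand in harmonics with $\nabla^{2}=-k^{2}$, leaving out the exceptional
values $k^{2}=0$ and $3K$.  A complete set of equations is
\cite{MFB,Gordon,vanTent}
\begin{subequations}
  \label{lin}
  \begin{align}
    \Phi'+\cH\Phi&=\tfrac12\,\phi_0'\cdot\delta\phi,\\
    (3K-k^{2})\Phi-3\cH(\Phi'+\cH\Phi)
    &=\tfrac12\left[\phi_0'\cdot D\delta\phi-2\Omega\Phi
      +a^{2}\grad V\cdot\delta\phi\right],\\
    \left[D^{2}+2\cH D+k^{2}+a^{2}\Hess V+\mathcal{R}\right]\delta\phi
    &=4\Phi'\phi_0'-2a^{2}\Phi\,\grad V .
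  \end{align}
\end{subequations}
Here $\mathcal{R}^{I}{}_{J}=-R^{I}{}_{KLJ}\phi_0'^{K}\phi_0'^{L}$ is built
from the curvature of $G_{IJ}$, and so is the same in dual models.

Define
\begin{equation}
  \psi\equiv a\Phi,\qquad \chi\equiv a\,\delta\phi .
\end{equation}
Then $\Phi'=b(\psi'-\cH\psi)$ and $D\delta\phi=b(D\chi-\cH\chi)$.
Substitute these into (\ref{lin}) and eliminate $\grad V$ with (\ref{bg3}).
In the second equation, each side contains
$-\frac32\,b\cH\,\phi_0'\cdot\chi$.  In the third, the terms
$\mp4b\cH\psi\phi_0'$ on the right cancel.  What remains is
\begin{subequations}
  \label{inv}
  \begin{align}
    2\psi'-\phi_0'\cdot\chi&=0, \label{inv1}\\
    2(3K+\Omega-k^{2})\psi-\phi_0'\cdot D\chi+\chi\cdot D\phi_0'&=0,
    \label{inv2}\\
    \left[D^{2}+k^{2}+\mu+\mathcal{R}\right]\chi
    -4\psi'\phi_0'-2\psi D\phi_0'&=0. \label{inv3}
  \end{align}
\end{subequations}
The scale factor has disappeared.

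To compare quantum fluctuations we also need the symplectic form, which
fixes the commutators.  Write $\dd s^{2}=-e^{2A}\dd\tau^{2}
+e^{2B}\gamma_{ij}\dd x^{i}\dd x^{j}$.  The canonical momenta conjugate to
$B$ and $\phi$ are $-6e^{3B-A}B'$ and $e^{3B-A}\phi'$.  Their
perturbations are $6a^{2}(\Phi'+4\cH\Phi)$ and
$a^{2}(D\delta\phi-4\Phi\phi_0')$, while $\delta B=-\Phi$.  The symplectic
product of two solutions is therefore
\begin{align}
  \langle1,2\rangle&=\int\!\dd^{3}x\sqrt{\gamma}\;a^{2}\left[
    \delta\phi_1\cdot(D\delta\phi_2-4\Phi_2\phi_0')-6\Phi_1\Phi_2'\right]
    -(1\leftrightarrow2)\nonumber\\
  &=\int\!\dd^{3}x\sqrt{\gamma}\left[\chi_1\cdot D\chi_2+2\psi_1\psi_2'\right]
    -(1\leftrightarrow2),
  \label{symp}
\end{align}
where the second line uses (\ref{inv1}).  Again the scale factor is absent.

We conclude that \emph{dual models have identical linear scalar
perturbations $a\Phi$ and $a\,\delta\phi$, classically and quantum
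mechanically, at all times and wavelengths}.  The map
\begin{equation}
  \widehat{\Phi}=(a/\widehat{a})\,\Phi,\qquad
  \widehat{\delta\phi}=(a/\widehat{a})\,\delta\phi
\end{equation}
is canonical.  It carries any state of one model to a state of the other
with the same correlators of $\psi$ and $\chi$, including all
cross-correlations between adiabatic and entropy modes.  In particular, it
preserves the positive-frequency condition in the far past.

For one field, eliminating $\chi$ from (\ref{inv1},\ref{inv2}) gives the
known equation \cite{Garriga} for $u=\psi/\phi_0'$,
\begin{equation}
  \label{u_eq}
  u''+(k^{2}-3K-U)\,u=0,\qquad U=\Omega+\phi_0'\,(1/\phi_0')''.
\end{equation}
When $K=0$, $U=\theta''/\theta$ with $\theta=-b'/\phi_0'$.  For constant
$\epsilon$ it equals $\epsilon/[(\epsilon-1)^{2}\tau^{2}]$, as in
\cite{BST}.  From now on we take $K=0$, so that $\epsilon=\Omega/\cH^{2}$.

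\section{The contracting dual of inflation}
\label{dual}

Consider a universe that expands from $a=0$ to $a=\infty$ with
\begin{equation}
  \label{bounds}
  0<\epsilon_-\leq\epsilon(\tau)\leq\epsilon_+<1 .
\end{equation}
We place no restriction on how fast $\epsilon$ varies.  Since
$(1/\cH)'=\epsilon-1$, conformal time may be chosen to run over
$(-\infty,0)$, with
\begin{equation}
  \label{H_bounds}
  (1-\epsilon_+)|\tau|\leq1/\cH\leq(1-\epsilon_-)|\tau| .
\end{equation}
Thus $a$ vanishes faster than $1/|\tau|$ in the past and diverges faster
than $1/|\tau|$ in the future.  Define
\begin{equation}
  M(\tau)\equiv\int_{-\infty}^{\tau}a^{2}\dd\tau,\qquad
  \eb(\tau)\equiv\frac{1}{M}\int_{-\infty}^{\tau}\epsilon\,a^{2}\dd\tau .
\end{equation}
$M$ increases from $0$ to $\infty$, and $\eb$ lies in
$[\epsilon_-,\epsilon_+]$.  Integrating
$(a^{2}/\cH)'=(1+\epsilon)a^{2}$ from the far past, where
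$a^{2}/\cH\to0$, gives
\begin{equation}
  \label{key}
  a^{2}/\cH=(1+\eb)\,M .
\end{equation}

Now choose the dual $\widehat{b}=bM$.  Then $\widehat{a}=a/M$,
$\widehat{\cH}=\cH-a^{2}/M$ and
$\widehat{\epsilon}\,\widehat{\cH}^{2}=\Omega=\epsilon\cH^{2}$.  With
(\ref{key}) and $H=\cH/a$, these become
\begin{equation}
  \label{dual_soln}
  \widehat{a}=(1+\eb)H,\qquad
  \widehat{\cH}=-\eb\,\cH,\qquad
  \widehat{H}=-\frac{\eb}{1+\eb}\,a,\qquad
  \widehat{\epsilon}=\frac{\epsilon}{\eb^{2}} .
\end{equation}
So the dual contracts at all times, from $\widehat{a}=\infty$ to a crunch
at $\tau=0$.  Along the trajectory its potential is
$\widehat{V}=a^{2}(3\eb^{2}-\epsilon)/(1+\eb)^{2}$.

The inverse map has the same form, with past and future exchanged.  Indeed
$\int_\tau^0\widehat{a}^{2}\dd\tau=1/M$, so
$b=\widehat{b}\int_\tau^0\widehat{a}^{2}\dd\tau$.  Moreover
$\widehat{\epsilon}\,\widehat{a}^{2}=(\eb M)'/(\eb M)^{2}$, so
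\begin{equation}
  \label{avg}
  \frac{\int_\tau^0\widehat{\epsilon}\,\widehat{a}^{2}\dd\tau}
       {\int_\tau^0\widehat{a}^{2}\dd\tau}=\frac{1}{\eb}.
\end{equation}
In words, \emph{the future average of $\widehat{\epsilon}$ is the
reciprocal of the past average of $\epsilon$}.  Since
$\dd\eb/\dd\ln M=\epsilon-\eb$, the pointwise rule
$\widehat{\epsilon}=1/\epsilon$ holds at all times only if $\epsilon$ is
constant.

\subsection{Stability}

For the rest of the paper we consider one field, unless we say otherwise.
A homogeneous perturbation may add curvature, of relative size
$\propto1/\cH^{2}$.  It may add shear, with $\sigma/H\propto1/(a^{3}H)$
\cite{Erickson}.  Or it may move the field to a neighboring trajectory,
with $\delta H(\phi)/H\propto1/(a^{3}H)$ \cite{Salopek}.  Call a solution
stable if all three decay as $\tau\to0$.  The expanding solution is stable
by (\ref{bounds}).  For its dual, (\ref{dual_soln}) gives
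$|\widehat{\cH}|\to\infty$ and
\begin{equation}
  \widehat{a}^{3}|\widehat{H}|=\eb\,(1+\eb)^{2}\,aH^{3}.
\end{equation}
The prefactor is bounded above and below.  Hence \emph{the contracting
dual is stable if and only if $aH^{3}\to\infty$}, that is,
\begin{equation}
  \label{stable}
  \int(1-3\epsilon)\,\dd\ln a\;\to\;+\infty .
\end{equation}
For constant $\epsilon$ this is the BST condition $\epsilon<1/3$.  In
general, $\epsilon$ may exceed $1/3$ again and again without spoiling
stability.

\subsection{Uniqueness}

By (\ref{H_bounds}), $|\tau\phi_0'|=\sqrt{2\epsilon}\,|\tau|\cH$ is bounded
above and below by positive constants.  Call a flat background on
$(-\infty,0)$ \emph{regular} if it has this property.  Every background
obeying (\ref{bounds}) is regular, and so is its dual.  The same argument
shows that a contraction is regular if $\epsilon$ stays in a compact
subset of $(1,\infty)$.

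Suppose that two regular backgrounds have the same equation for $u$.  By
(\ref{u_eq}), the functions $y=1/|\phi_0'|$ of both obey
\begin{equation}
  y''=Uy-\frac{1}{2y}.
\end{equation}
Their ratio $q=y_2/y_1$ is bounded above and below, and satisfies
\begin{equation}
  \label{q_eq}
  (y_1^{2}q')'=y_1y_2''-y_2y_1''=\tfrac12\,(q-1/q).
\end{equation}
If $q\not\equiv1$, we can label the backgrounds so that $q(\tau_0)>1$ at
some $\tau_0$.  There are two cases, in which $c$ denotes a positive
constant.
\begin{itemize}
\item If $q'(\tau_0)\geq0$, then by (\ref{q_eq}) both $q$ and $y_1^{2}q'$
  increase for $\tau>\tau_0$.  So $q'\geq c/\tau^{2}$ near $\tau=0$, and
  $q$ diverges there.
\item If $q'(\tau_0)<0$, then $q$ increases toward the past, and
  $y_1^{2}q'\leq-c\,(\tau_0-\tau)$.  So $|q'|$ is at least a constant times
  $1/|\tau|$ in the far past, and $q$ diverges there.
\end{itemize}
Both cases contradict regularity.  Hence $q\equiv1$, and the two field
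histories agree up to $\phi\to\pm\phi+\text{constant}$.  The backgrounds
are therefore dual in the sense of section \ref{background}.

It follows that a regular background sharing its $u$ equation with
(\ref{bounds}) has inverse scale factor $\alpha b+\beta\widehat{b}$.  It is
positive for all $M\in(0,\infty)$ only if $\alpha,\beta\geq0$.  If both are
nonzero, it is convex and diverges at both ends, so the universe expands
and then recollapses.  Thus, up to a constant rescaling of $\widehat a$,
\emph{(\ref{dual_soln}) is the only regular contracting universe with the
same $u$ equation as the expanding one}.

As an example, let $\epsilon$ drop sharply from $\epsilon_1$ to
$\epsilon_2$ when $M=M_*$.  Afterward
$\eb=\epsilon_2+(\epsilon_1-\epsilon_2)M_*/M$.  So $\widehat{\epsilon}$
first \emph{drops}, from $1/\epsilon_1$ to $\epsilon_2/\epsilon_1^{2}$, and
only later rises to $1/\epsilon_2$.  It leaves the range of $1/\epsilon$,
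and it still does so if the step is slightly smoothed.  By uniqueness, the
partner obtained from $a\leftrightarrow H$ cannot have the same $u$
equation.

\section{Dominant and subdominant modes}
\label{modes}

The curvature perturbation $\zeta=\Phi+\cH\,\delta\phi/\phi_0'$ is not
invariant.  It is linear in $b$:
\begin{equation}
  \label{zeta}
  \zeta=b\,\psi-b'\chi/\phi_0',\qquad
  \widehat{\zeta}=\widehat{b}\,\psi-\widehat{b}'\chi/\phi_0' .
\end{equation}
Differentiating with the help of (\ref{b_eq}) and (\ref{inv}) gives
$\zeta'=k^{2}b'\psi/\Omega$ and
$\widehat{\zeta}'=k^{2}\widehat{b}'\psi/\Omega$, so both are constant when
$k=0$.  Since $b\widehat{b}'-b'\widehat{b}=1$, we can invert (\ref{zeta}):
\begin{equation}
  \label{decomp}
  \psi=\widehat{b}'\zeta-b'\widehat{\zeta},
  \qquad\text{or}\qquad
  \Phi=\frac{\eb}{1+\eb}\,\zeta+\frac{H}{a}\,\widehat{\zeta}.
\end{equation}
This is exact for every $k$.  The ratio of the two coefficients is
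$\eb M$, which diverges as $\tau\to0$.  So $\zeta$ is the amplitude of the
dominant long-wavelength solution for $\psi$, and $\widehat{\zeta}$ is the
amplitude of the subdominant one.

Both amplitudes can be formed in either universe.  In the expanding one,
for instance, $\widehat{\zeta}=M[(1+\eb)\Phi-\eb\,\zeta]$.  BST found from
Hankel function identities that the two pieces are separately invariant,
and that the contracting curvature perturbation is purely subdominant.
Equation (\ref{decomp}) is the form this takes for arbitrary
$\epsilon(\tau)$.

\section{Second-order perturbations}
\label{second}

We now go beyond linear order, for one field with $K=0$ and any
$\phi_0(\tau)$.  Take the first-order perturbation to be purely scalar, and
work in Poisson gauge \cite{Bruni}.  Vector and tensor modes are induced at
second order, but they enter the equations linearly at that order and drop
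out of their scalar projections.  We may therefore use
\begin{equation}
  \label{poisson}
  \dd s^{2}/a^{2}=-e^{2\Phi}\dd\tau^{2}+e^{-2\Psi}\dd\vec{x}^{\,2}.
\end{equation}
For this metric, the trace-free (TF) spatial equation, the two constraints
and the field equation are
\begin{subequations}
  \label{exact}
  \begin{align}
    &[\partial_i\partial_j(\Psi-\Phi)]^{\rm TF}
    =[\partial_i\Phi\,\partial_j\Phi+2\partial_{(i}\Phi\,\partial_{j)}\Psi
      -\partial_i\Psi\,\partial_j\Psi+\partial_i\phi\,\partial_j\phi]^{\rm TF},
    \label{ex_aniso}\\
    &2\partial_i\Psi'+2(\cH-\Psi')\partial_i\Phi=\phi'\partial_i\phi,
    \label{ex_mom}\\
    &3(\cH-\Psi')^{2}+e^{2\Phi+2\Psi}\left[2\nabla^{2}\Psi-(\nabla\Psi)^{2}
      -\tfrac12(\nabla\phi)^{2}\right]-\tfrac12\phi'^{2}-a^{2}e^{2\Phi}V=0,
    \label{ex_en}\\
    &\phi''+(2\cH-\Phi'-3\Psi')\phi'-e^{2\Phi+2\Psi}\left[\nabla^{2}\phi
      +\nabla(\Phi-\Psi)\cdot\nabla\phi\right]+a^{2}e^{2\Phi}V_{,\phi}=0 .
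    \label{ex_kg}
  \end{align}
\end{subequations}

\subsection{Transformation law}

Define $\psi$, $\chi$ and the second-order quantity $S$ by
\begin{equation}
  \Psi=b\psi,\qquad \Phi=b\psi-b^{2}S,\qquad \phi=\phi_0+b\chi .
\end{equation}
Let $V_j$ be the $j$th derivative of $V$ at $\phi_0$.  Equation (\ref{jet})
gives $V_0$, $V_1$ and $V_2$, and
\begin{equation}
  \label{V3}
  V_3=V_2'/\phi_0'=b\left[2(\mu+\Omega)\,b'+(\mu-\Omega)'\,b\right]/\phi_0' .
\end{equation}
We expand (\ref{exact}) through second order, one equation at a time.

Equation (\ref{ex_aniso}), divided by $b^{2}$, does not contain $b$.  Its
scalar projection is
\begin{equation}
  \label{S}
  S=\tfrac32\,\nabla^{-4}\partial_i\partial_j
  \left[2\partial_i\psi\,\partial_j\psi+\partial_i\chi\,\partial_j\chi\right]^{\rm TF}.
\end{equation}

Equation (\ref{ex_mom}), divided by $b$, reads exactly
\begin{equation}
  \label{mom_exact}
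  \partial_i(2\psi'-\phi_0'\chi)=2(b\psi)'\partial_i\psi+(b\chi)'\partial_i\chi
  -2b'\partial_iS-2b\,(b\psi)'\partial_iS .
\end{equation}
The last term is of third order.  Projecting the rest gives
\begin{equation}
  \label{J1}
  2\psi'-\phi_0'\chi=J_1\equiv b'Q+bP,
\end{equation}
where
\begin{equation}
  Q\equiv\psi^{2}+\tfrac12\chi^{2}-2S,\qquad
  P\equiv\nabla^{-2}\partial_i\left(2\psi'\partial_i\psi+\chi'\partial_i\chi\right).
\end{equation}

In (\ref{ex_en}), the linear terms are
\begin{equation}
  \label{en_lin}
  3b'(2\psi'-\phi_0'\chi)
  +b\left[2(\nabla^{2}+\Omega)\psi-\phi_0'\chi'+\phi_0''\chi\right],
\end{equation}
and the quadratic terms are
\begin{align}
  &3[(b\psi)']^{2}-\tfrac12[(b\chi)']^{2}
  +b^{2}\left[8\psi\nabla^{2}\psi-(\nabla\psi)^{2}-\tfrac12(\nabla\chi)^{2}\right]
  -2(\psi^{2}-S)V_0-2\psi\chi V_1-\tfrac12\chi^{2}V_2\nonumber\\
  &\qquad=-3b'^{2}Q+bb'E_1+b^{2}E_0 .
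  \label{en_quad}
\end{align}
Here we have used (\ref{jet}), and
\begin{subequations}
  \begin{align}
    E_1&=6\psi\psi'-\chi\chi'-4\phi_0'\psi\chi,\\
    E_0&=3\psi'^{2}-\tfrac12\chi'^{2}+8\psi\nabla^{2}\psi-(\nabla\psi)^{2}
      -\tfrac12(\nabla\chi)^{2}+2\Omega(\psi^{2}-S)+2\phi_0''\psi\chi
      -\tfrac12(\mu-\Omega)\chi^{2}.
  \end{align}
\end{subequations}
By (\ref{J1}), the first term of (\ref{en_lin}) is $3b'^{2}Q+3bb'P$.  This
cancels the $b'^{2}$ term in (\ref{en_quad}), so a factor of $b$ can be
removed:
\begin{equation}
  \label{J2}
  2(\nabla^{2}+\Omega)\psi-\phi_0'\chi'+\phi_0''\chi
  =J_2\equiv-b'(3P+E_1)-bE_0 .
\end{equation}

Finally, the quadratic terms of (\ref{ex_kg}) are
\begin{equation}
  (b^{2}S)'\phi_0'-4(b\psi)'(b\chi)'-4b^{2}\psi\nabla^{2}\chi
  +2(\psi^{2}-S)V_1+2\psi\chi V_2+\tfrac12\chi^{2}V_3 .
\end{equation}
The $b'^{2}$ terms cancel between the second and fifth of these.  Dividing
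by $b$, we find
\begin{equation}
  \label{J3}
  \chi''+(\mu-\nabla^{2})\chi-4\phi_0'\psi'-2\phi_0''\psi=J_3,
\end{equation}
with
\begin{align}
  J_3\equiv{}&b'\left[2\phi_0'S+4(\psi\chi)'-4\phi_0'\psi^{2}
    -(\mu+\Omega)\chi^{2}/\phi_0'\right]\nonumber\\
  &+b\left[4\psi'\chi'+4\psi\nabla^{2}\chi-\phi_0'S'+2\phi_0''(\psi^{2}-S)
    -2(\mu-\Omega)\psi\chi-(\mu-\Omega)'\chi^{2}/(2\phi_0')\right].
\end{align}
As a check, on solutions of the linear equations the sources obey
$J_2'=(\nabla^{2}-3\Omega)J_1-\phi_0'J_3$, as the Bianchi identity
requires.

Write $X\equiv(\psi,\chi)=X^{(1)}+X^{(2)}+\cdots$.  Because
$\phi_0'\neq0$, equations (\ref{J1}) and (\ref{J2}) form a nonsingular
first-order system for each Fourier mode of $X^{(2)}$.  Their left sides
and $X^{(1)}$ are the same in all dual models, and their right sides are
linear in $b$.  Fix the homogeneous part of $X^{(2)}$ by any linear rule
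that does not refer to $b$.  We may require it to vanish at a time
$\tau_0$, or we may damp the sources in the far past, which selects the
interacting vacuum.  Then \emph{the second-order perturbation is a linear
function of $b$}:
\begin{equation}
  \label{doublet}
  X^{(2)}[\alpha b+\beta\widehat{b}]
  =\alpha X^{(2)}[b]+\beta X^{(2)}[\widehat{b}].
\end{equation}
The tree-level three-point function is
$\mathcal{B}=\langle X^{(2)}X^{(1)}X^{(1)}\rangle+\text{permutations}$
\cite{Seery}.  First-order gravitons do not contribute to it.  Hence, for
every triangle of wavevectors and at every time,
\begin{equation}
  \label{bispec}
  \mathcal{B}[\alpha b+\beta\widehat{b}]
  =\alpha\,\mathcal{B}[b]+\beta\,\mathcal{B}[\widehat{b}].
\end{equation}

For localized, spherically symmetric perturbations no vector or tensor
modes are induced, and the argument extends to all orders.  Give $\psi$ and
$\chi$ weight 1, and $S$ weight 2.  In (\ref{ex_aniso}) divided by $b^{2}$,
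a term of weight $n$ has coefficient $\propto b^{n-2}$.  By (\ref{b_eq}),
every $V_j$ is a quadratic form in $(b,b')$.  So in (\ref{ex_en}) divided
by $b$, a term of weight $n\geq3$ has as its coefficient $b^{n-3}$ times
such a form.  The same is true of the last term in (\ref{mom_exact}), and
of its contribution to (\ref{J2}).  The terms of weight 1 and 2 are those
displayed in (\ref{J1}) and (\ref{J2}), where the cancellation did not use
the linear equations.  Every term of weight $n$ in these two equations is
thus a homogeneous polynomial of degree $n-1$ in $(b,b')$.  Set
$X^{(n)}(\tau_0)=0$ for $n\geq2$.  By induction, $S^{(n)}$ and $X^{(n)}$
are homogeneous polynomials in $(\alpha,\beta)$, of degrees $n-2$ and
$n-1$.

\subsection{No invariance at second order}

Could a better choice of variables make the second-order perturbations
invariant?  Suppose that
\begin{equation}
  \label{redef}
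  \widehat{X}=cX+\mathcal{F}(X,X)
\end{equation}
maps solutions of the model $b$ to solutions of a dual model $\widehat{b}$
through second order.  Here $c\neq0$ is a constant, and $\mathcal{F}$ is
bilinear and built from finitely many derivatives and inverse Laplacians,
with arbitrary smooth time-dependent coefficients.  This class includes
local field redefinitions, and also the nonlocal terms that arise in
passing between the usual gauges.

The quantity $Y=\mathcal{F}(X^{(1)},X^{(1)})$ must then obey (\ref{J1}) and
(\ref{J3}), with $b$ replaced in the sources by
$\Delta\equiv c^{2}\widehat{b}-cb$.  Using the first of these to eliminate
$Y_\psi'$ from the second,
\begin{subequations}
  \label{Y}
  \begin{align}
    2Y_\psi'-\phi_0'Y_\chi&=J_1[\Delta], \label{Y1}\\
    Y_\chi''+(k^{2}+\mu-4\Omega)Y_\chi-2\phi_0''Y_\psi
    &=J_3[\Delta]+2\phi_0'J_1[\Delta]. \label{Y2}
  \end{align}
\end{subequations}
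Consider the term in which modes $\vec{k}_1$ and $\vec{k}_2$ produce
$\vec{k}=\vec{k}_1+\vec{k}_2$.  Time derivatives in $\mathcal{F}$ can be
removed with (\ref{inv1},\ref{inv2}).  Its kernel is then a polynomial in
$k_1^{2}$, $k_2^{2}$, $k^{2}$ and their inverses.  In the same way,
(\ref{Y}) becomes an algebraic identity in the values of the two input
modes at a given time.  We may therefore test it on the formal WKB series
that solve (\ref{u_eq}):
\begin{equation}
  \label{wkb}
  \chi_j=e^{-ik_j\tau}\left[1+O(k_j^{-1})\right],\qquad
  \psi_j=e^{-ik_j\tau}\left[\frac{i\phi_0'}{2k_j}+O(k_j^{-2})\right].
\end{equation}
This gives $Y=e^{-i\omega\tau}(y_\psi,y_\chi)$, with
$\omega\equiv k_1+k_2$.  Each $y$ is a formal series of Laurent polynomials
in $(k_1,k_2,k)$, homogeneous and of decreasing degree.

Both right sides of (\ref{Y}) have degree at most 1.  In (\ref{Y2}), the
terms of degree 1 are
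\begin{equation}
  \Delta\left[4\psi'\chi'+4\psi\nabla^{2}\chi-\phi_0'S'+2\phi_0'P\right]
  \;\simeq\;\Delta\,\phi_0'\,e^{-i\omega\tau}\,\mathcal{N}(k_1,k_2,k),
\end{equation}
where $\mathcal{N}$ is a Laurent polynomial.  We need its value at
$k=\omega$, where the wavevectors are parallel.  There, to leading order
and omitting $e^{-i\omega\tau}$,
\begin{equation}
  S=\frac{2k_1k_2}{\omega^{2}},\qquad
  P=-\frac{2ik_1k_2}{\omega},\qquad
  4\psi'\chi'=-2i\phi_0'\omega,\qquad
  4\psi\nabla^{2}\chi=-2i\phi_0'\,\frac{k_1^{3}+k_2^{3}}{k_1k_2}.
\end{equation}
Adding the four contributions,
\begin{equation}
  \label{N}
  \mathcal{N}(k_1,k_2,\omega)
  =-2i\left[\omega+\frac{k_1^{3}+k_2^{3}}{k_1k_2}+\frac{k_1k_2}{\omega}\right]
  =-2i\,\frac{k_1^{2}k_2^{2}+k_1^{2}\omega^{2}+k_2^{2}\omega^{2}}{k_1k_2\,\omega}
  \neq0 .
\end{equation}
(The same numerator multiplies the total-energy pole of Maldacena's
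bispectrum \cite{Maldacena}.)

Let $m$ be the leading degree of $y_\chi$.  By (\ref{Y1}), $y_\psi$ has
degree at most $\max(m-1,0)$.  If $m>-1$, the terms of degree $m+2$ in
(\ref{Y2}) give $(k^{2}-\omega^{2})\,y_\chi^{(m)}=0$, which is impossible.
So $m\leq-1$, and the terms of degree 1 give
\begin{equation}
  (k^{2}-\omega^{2})\,y_\chi^{(-1)}=\Delta\,\phi_0'\,\mathcal{N}.
\end{equation}
This holds on the open set of nondegenerate triangles, and hence as an
identity of Laurent polynomials.  Setting $k=\omega$ and using (\ref{N}),
we obtain $\Delta=0$.

Thus \emph{no map of the form (\ref{redef}) exists unless $\widehat{a}$ is
a constant multiple of $a$}.  This applies in particular to the
constant-$\epsilon$ pairs of BST.  At second order the duality survives as
the transformation law (\ref{doublet}), but not as an invariance.

\section{Tensor perturbations}
\label{tensors}

A tensor mode $h_T$ obeys $f_T''+(k^{2}-a''/a)f_T=0$, where $f_T=ah_T$.
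By (\ref{bg2}), $a''/a=2\cH^{2}-\Omega$.  For the pair (\ref{dual_soln}),
\begin{equation}
  \label{tensor}
  \widehat{a}''/\widehat{a}-a''/a=2(\widehat{\cH}^{2}-\cH^{2})
  =-2(1-\eb^{2})\,\cH^{2}<0 .
\end{equation}
So the two tensor equations differ at every instant, whatever the history
of $\epsilon$.

The same expression fixes the dual masses in a model with several fields.
Since $\mu$ is invariant,
\begin{equation}
  \widehat{a}^{2}\Hess\widehat{V}=a^{2}\Hess V-2(1-\eb^{2})\,\cH^{2}.
\end{equation}
For constant $\epsilon$, a massless spectator during inflation is dual to a
field with mass squared $-2(1-\epsilon^{2})/\widehat{t}^{\,2}$, where
$\widehat{t}$ is proper time measured from the crunch.  For small
$\epsilon$, this is the tachyonic mass used in the entropic mechanism of
ekpyrosis \cite{Lehners}.  It also shows why the stability criterion
(\ref{stable}) is restricted to one field: entropy perturbations obey
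$\widehat{\delta\phi}=M\,\delta\phi$, and may grow in the dual.

\section{Other dualities}
\label{other}

Wands' duality \cite{Wands} replaces $z=1/\theta$ by $z\int\dd\tau/z^{2}$
and preserves $v=z\zeta$.  The duality of Brustein \emph{et al.}
\cite{Brustein} replaces $z$ by $1/z$ and exchanges $u$ with $v$.  Both
allow general time dependence.  For one field in a flat universe, our map
acts as $\widehat{\theta}\propto\theta\int\dd\tau/\theta^{2}$, which is the
first of these conjugated by the second.  That observation determines only
$\widehat{z}$.  To recover a background from $\widehat{z}$, one must still
solve a nonlinear second-order equation and choose among its solutions.
Section \ref{dual} does this in closed form in four dimensions, and the
appendix treats higher dimensions.

The exchange $a\leftrightarrow H$ \cite{Lidsey,Kinney,Geshnizjani}
preserves the comoving Hubble radius exactly, and the perturbations
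approximately.  Ours preserves the perturbations exactly, and rescales the
comoving Hubble radius by $1/\eb$.  Table \ref{summary} summarizes these
relations.

\begin{table}
  \begin{tabular}{|l|l|l|c|}
    \hline
    Background & Perturbations & Exact for & Ref.\\
    \hline\hline
    $b\to\alpha b+\beta\widehat{b}$ & $a\Phi$, $a\,\delta\phi$ invariant &
    any $\epsilon(\tau)$, $K$, number of fields & --\\
     & $X^{(2)}$, $\mathcal{B}$ linear in $b$ &
    any $\epsilon(\tau)$, $K=0$, one field & --\\
    \hline\hline
    $\epsilon\to1/\epsilon$ & $u\to u$ & constant $\epsilon$ & \cite{BST}\\
    \hline
    $a(\phi)\leftrightarrow H(\phi)$ & spectral index invariant &
    constant $\epsilon$ & \cite{Lidsey}\\
    \hline
    $z\to z\int\dd\tau/z^{2}$ & $v\to v$ & any $z(\tau)$ & \cite{Wands}\\
    \hline
    $z\to1/z$ & $u\leftrightarrow v$ & any $z(\tau)$ & \cite{Brustein}\\
    \hline
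  \end{tabular}
  \caption{The duality derived here, compared with earlier ones.}
  \label{summary}
\end{table}

For several fields, Tolley and Wesley \cite{Tolley} compared expanding and
contracting scaling solutions.  Putti and Roest \cite{Putti} recently found
canonical maps between two-field power-law inflationary systems with
constant turn rate.  The duality of section \ref{scalars} needs neither
scaling nor constant turning.  Schmidt and Floerchinger \cite{Schmidt}
relate expansion to contraction through $a\to1/a$, which preserves the
number of particles produced in a test field.  Finally, Khoury and Miller
\cite{Khoury} found that the three-point function distinguishes certain
phases with the same spectrum of $\zeta$.  Section \ref{second} concerns a
different degeneracy, and gives the exact law by which it is broken.

\section{Discussion}
\label{discuss}

BST interpreted their duality as an exchange of the scale factor and the
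Hubble parameter.  By (\ref{dual_soln}), this remains true for any
$\epsilon(\tau)$, once the factors $1+\eb$ and $\eb/(1+\eb)$ are included.
The nonlinear results suggest a second interpretation.  The quantity
$b=1/a$ is the Planck length in comoving units, so it acts as the coupling
constant of the fields $\psi$ and $\chi$.  The free theory does not depend
on it, and the leading interaction is proportional to it and its
derivative.

The duality does not imply that the two universes look alike to a late
observer.  It preserves $a\Phi$ and not $\zeta$.  If $\widehat{\zeta}$ is
conserved through a bounce, as it is under broad assumptions
\cite{Lyth,Creminelli}, then a one-field contraction passes on the
subdominant amplitude in (\ref{decomp}).  If instead the dominant amplitude
survives, the scalar power spectra of dual models have the same shape even
when they contain sharp features.  The models still differ in their tensor
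equations and in their second-order dynamics.

Several questions remain.  Our second-order analysis assumes one field and
$K=0$.  Without spherical symmetry, induced gravitons affect the scalars at
third order, and (\ref{tensor}) suggests that the polynomial dependence on
$b$ is then lost.  We have not proved this.  Our uniqueness result assumes
equal mode equations, and does not address models that share only a
late-time spectrum.

\appendix*

\section{Generalization to arbitrary spacetime dimension}

Consider one field in a flat universe of dimension $d\geq4$, and set
$\nu=(d-2)/2$.  The variable $u$ still obeys
$u''+(k^{2}-\theta''/\theta)u=0$, with $\theta=1/z$ and
$z=a^{\nu}\phi_0'/\cH$ \cite{BST,Kodama}.  Let $\epsilon_H=1-\cH'/\cH^{2}$,
so that $\phi_0'^{2}=2\nu\epsilon_H\cH^{2}$ and
$z^{2}=2\nu\epsilon_Ha^{2\nu}$.  The parameter inverted by BST is
$\epsilon=1+(\epsilon_H-1)/\nu$.  For $d>4$, their power-law pairs do not
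share $\phi_0(\tau)$, so we need a different argument.

Assume that $\epsilon_H$ obeys (\ref{bounds}).  Define
$M=\int_{-\infty}^{\tau}a^{2\nu}\dd\tau$, and let $\eb$ be the past average
of $\epsilon_H$ with weight $\dd M$.  In any background,
\begin{equation}
  \label{d_id}
  (a^{2\nu}/\cH)'=(2\nu-1+\epsilon_H)\,a^{2\nu}.
\end{equation}
Integrating from the far past and using $M''/M'=2\nu\cH$ gives
\begin{equation}
  r\equiv\frac{MM''}{M'^{2}}=\frac{2\nu}{2\nu-1+\eb},
\end{equation}
which stays in a compact subset of $(1,2)$.

Let $I=\int_{-\infty}^{\tau}z^{2}\dd\tau=2\nu\eb M$.  Then
$\widehat{\theta}=\theta I$ has the same $\theta''/\theta$, and
$\widehat{z}^{2}=-(1/I)'$.  We seek a decreasing function $\widehat{M}$,
with $\widehat{a}^{2\nu}=-\widehat{M}'$, such that
\begin{equation}
  \label{d_cond}
  -\widehat{a}^{2\nu}/\widehat{\cH}=(2\nu-1)\widehat{M}+\frac{1}{2\nu I}.
\end{equation}
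If $\widehat{M}>0$, this makes $\widehat{\cH}$ negative.  Differentiating
it and using (\ref{d_id}) gives
$2\nu\widehat{\epsilon}_H\widehat{a}^{2\nu}=\widehat{z}^{2}>0$.  So
$\widehat{a}$ is supported by a real, monotonic scalar field, its potential
follows from the Friedmann equation, and it has the required
$\widehat{\theta}$.

Write $\widehat{M}=e^{g}/M$, and use $x=\ln M\in\mathbb{R}$ as the time
variable.  Equation (\ref{d_cond}) says that
$\widehat{M}\widehat{M}''/\widehat{M}'^{2}=\widehat{r}$, where
\begin{equation}
  \widehat{r}(x,g)=\frac{2\nu}{2\nu-1+e^{-g}/(4\nu^{2}\eb)} .
\end{equation}
Since $x''=(r-1)x'^{2}$, this is equivalent to
\begin{equation}
  \label{g_eq}
  g_{xx}=F(x,g,g_x)\equiv(r-1)\,p+(\widehat{r}-1)\,p^{2},
  \qquad p\equiv1-g_x .
\end{equation}

We use Nagumo's theorem on lower and upper solutions \cite{DeCoster}.
Suppose that $F$ is continuous, that $|F|\leq C(1+g_x^{2})$ for
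$g_-\leq g\leq g_+$, and that $F(x,g_-,0)\leq0\leq F(x,g_+,0)$.  Then
$g_{xx}=F$ has a solution between the constants $g_\pm$ on every compact
interval.  On intervals of length at least one, every such solution has
$|g_x|$ bounded in terms of $C$ and $g_\pm$ alone.

Here $F(x,g,0)=r+\widehat{r}-2$.  Uniformly in $x$, we have
$\widehat{r}\to0$ as $g\to-\infty$, and $\widehat{r}\to2\nu/(2\nu-1)>1$ as
$g\to+\infty$.  So suitable constants $g_\pm$ exist.  Letting the interval
grow and applying the Arzel\`a--Ascoli theorem gives a bounded solution on
the whole line.

Next, let $2\delta=\inf(r-1)>0$.  For any bounded solution,
$p_x=-p\,[r-1+(\widehat{r}-1)p]$, so $p$ is either identically zero or
never zero.  It must be positive, since otherwise $g_x\geq1$ everywhere.
If $p<\delta$ at some point, then $p_x\leq-\delta p$ from there on.  This
gives $g_x\to1$, which is again impossible.  Hence $p\geq\delta$, and
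$\widehat{M}$ is decreasing, as required.

Finally, the difference $h$ of two bounded solutions obeys
$h_{xx}=c_1h_x+c_0h$.  Here $c_1$ is bounded, and $c_0$ is bounded below by
a positive constant, because $\partial\widehat{r}/\partial g$ and $p$ are.
Choose a sequence of points at which $h\to\sup h$, $h_x\to0$ and
$\limsup h_{xx}\leq0$.  The equation then gives $\sup h\leq0$.  The same
holds for $-h$, so $h=0$.

Thus, \emph{in any dimension $d\geq4$, every expansion obeying
(\ref{bounds}) has a contracting partner with the same $u$}.  It is the
only solution of (\ref{d_cond}) for which $M\widehat{M}$ is bounded above
and below.  For $d=4$ the solution is $e^{g}=1/4$, which reproduces
(\ref{dual_soln}) up to the normalization of $\widehat{a}$.  For constant
$\epsilon$, $g$ is constant and
$\widehat{\theta}\propto|\tau|^{1/(1-1/\epsilon)}$, which is the
$d$-dimensional result of BST.

\end{document}
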